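\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\pH}{{}^{p}\mathcal H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{acthm}{Theorem (Arrondo--Caravantes)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

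\begin{document}

\title{The full Barth--Lefschetz range for arbitrary submanifolds\\ of a product of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be any $d$-dimensional complex submanifold of $\PP^m\times\PP^n$. Let $Y_1$ be the image of $X$ in $\PP^m$ if the general fiber of $X$ over this image has dimension $\geq\frac n2$, and let $Y_1=\PP^m$ otherwise. Define $Y_2\subseteq\PP^n$ symmetrically. \emph{Theorem. The varieties $Y_1$ and $Y_2$ are nonsingular, and $\pi_j(Y_1\times Y_2,X)=0$ for $j\leq 2d-m-n+1$. In particular $\Pic(X)\cong\Pic(Y_1)\times\Pic(Y_2)$ if $d\geq\frac{m+n+2}{2}$.} This is the range of the Barth--Larsen theorem, and it cannot be enlarged. Nothing is assumed about the projections, the class or the normal bundle of $X$. We also treat products of any number of projective spaces. The proof combines the join construction, a tangency lemma in the spirit of Zak, and vanishing cycles.
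\end{abstract}

\section*{Introduction}

By the theorem of Barth and Larsen (\cite{Ba}, \cite{BL}, \cite{L}), a $d$-dimensional submanifold $X$ of $\PP^N$ satisfies $\pi_j(\PP^N,X)=0$ for $j\leq 2d-N+1$. In particular $\Pic(\PP^N)\cong\Pic(X)$ as soon as $2d\geq N+2$.

For a $d$-dimensional submanifold $X$ of $\PP^m\times\PP^n$, with $m\geq n$, the known general results fall short of this range. Sommese's theorem \cite{S} gives $\pi_j(\PP^m\times\PP^n,X)=0$ for $j\leq 2d-2m-n+1$, so that the restriction
$$\alpha\colon\Pic(\PP^m\times\PP^n)\to\Pic(X)$$
is bijective when $2d\geq 2m+n+2$. Let $X_1\subseteq\PP^m$ and $X_2\subseteq\PP^n$ be the two projections of $X$, let $d_i=\dim X_i$, and put $t=\max\{d_1,d_2\}$. For $n\geq2$, B\u adescu and Repetto \cite{BR} showed that $2d\geq m+n+t+2$ is enough. Under the condition $2d\geq m+n+t+1$ they obtained algebraic simple connectedness of $X$ and injectivity of $\alpha$ with torsion-free cokernel. They also refined these statements for $2d=m+n+t+1$ and $2d=m+n+t$ when the normal bundle decomposes.

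Our purpose is to remove the term $t$, and to do so for all homotopy groups. Some correction to the ambient space is necessary, because $X$ could be $Y\times\PP^n$ with $Y$ arbitrary and $n$ large. The following one turns out to suffice:
\begin{equation}\label{Y}
Y_1:=\begin{cases}X_1&\text{if }2(d-d_1)\geq n,\\ \PP^m&\text{otherwise,}\end{cases}
\qquad
Y_2:=\begin{cases}X_2&\text{if }2(d-d_2)\geq m,\\ \PP^n&\text{otherwise.}\end{cases}
\end{equation}

\begin{mainthm}
Let $X\subseteq\PP^m\times\PP^n$ $(m,n\geq1)$ be an arbitrary submanifold, of dimension $d$, and define $Y_1$, $Y_2$ by \eqref{Y}.
\begin{enumerate}
\item[\rm i)] $Y_1$ and $Y_2$ are nonsingular.
\item[\rm ii)] $\pi_j(Y_1\times Y_2,X)=0$ for $j\leq 2d-m-n+1$. Hence $H^j(Y_1\times Y_2,\ZZ)\to H^j(X,\ZZ)$ is bijective for $j\leq 2d-m-n$.
\item[\rm iii)] The map $\Pic(Y_1)\times\Pic(Y_2)\to\Pic(X)$ is injective with torsion-free cokernel if $d\geq\frac{m+n+1}{2}$, and bijective if $d\geq\frac{m+n+2}{2}$.
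\item[\rm iv)] If $d\geq\frac{m+n+1}{2}$, $d_1\geq\frac{m+1}{2}$ and $d_2\geq\frac{n+1}{2}$, then $X$ is simply connected and $\alpha$ is injective with torsion-free cokernel. If the three inequalities are strict, $\alpha$ is bijective.
\end{enumerate}
\end{mainthm}

Thus, in the whole Barth--Larsen range, the topology of $X$ is determined by that of two submanifolds of ordinary projective spaces. Part iv) contains parts i) and ii) of the Main Theorem of \cite{BR}. It also shows that, unless $X=X_1\times X_2$, the map $\alpha$ is bijective under the weakest numerical condition of \cite{BR}, namely $2d\geq m+n+t$, whatever the normal bundle (Corollary \ref{BRcor}).

The following examples show that the bounds are sharp. Let $m>n$ and let $X\subset\PP^m\times\PP^n$ be the blow-up of $\PP^m$ along a smooth complete intersection $B$ of $n+1$ hypersurfaces of degree $a$. Here $d=m$, $Y_1=\PP^m$ and $Y_2=\PP^n$. The group $H^{m-n+1}(X,\ZZ)$ contains the middle cohomology $H^{m-n-1}(B,\ZZ)$, whose rank tends to infinity with $a$. So the range in ii) cannot be enlarged for any $m>n$. For $m=n$ the diagonal has $\pi_2(\PP^n\times\PP^n,X)\neq0$.

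For the Picard group, consider the case $2d=m+n+1$. If $m=n+1$, the blow-up above has Picard number $1+a^{n+1}$. If $m=n+2h-1$ with $h\geq2$, regard $\PP^e$ as the space of polynomials of degree $\leq e$ in one variable $x$, and embed $X=\PP^1\times\PP^{h-1}\times\PP^n$ in $\PP^m\times\PP^n$ by
$$(f_1,f_2,f_3)\mapsto\bigl(f_1(x)f_2(x^2)f_3(x),\,f_3(x)\bigr).$$
For fixed $f_3$ this is a Segre embedding. The first projection is finite and the second is onto, so $Y_1\times Y_2=\PP^m\times\PP^n$, whereas $X$ has Picard number $3$. Finally, let $\Gamma\subset\PP^2\times\PP^1$ be the graph of the normalization of a nodal cubic. Embedding $X=\Gamma\times\PP^g$ in $\PP^2\times\PP^{2g+1}$ by the Segre map, we get $2(d-d_1)=n-1$ with $X_1$ singular. So the threshold in \eqref{Y} is sharp for i).

We work throughout in a product $P=\PP^{n_1}\times\cdots\times\PP^{n_r}$ with any number of factors. For $I\subseteq\{1,\dots,r\}$ let $X_I$ be the image of $X$ in $P_I=\prod_{i\in I}\PP^{n_i}$. For every submanifold $X\subsetneq P$, Theorem \ref{numerical} gives
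$$\pi_j(P,X)=0\quad\text{for}\quad j\leq1+\min\{2\dim X_I-\dim P_I\;:\;X_I\neq P_I\}.$$
Theorem \ref{resolution} goes on to the full range $j\leq 2\dim X-\dim P$: it computes $H^j(X,\QQ)$ from the cohomology of certain projections $X_I$, which are automatically nonsingular.

Part i) is proved in section 1 by passing to limits of secant lines, an idea that comes from Fulton--Hansen \cite{FH} and from Zak's theorem on tangencies \cite{Z}. Section 2 contains a vanishing theorem, from which the other statements are deduced in section 3. It uses Deligne's join construction (see \cite{FL}) in the multiprojective form of Debarre \cite{D}. For a single projective space, sheaf-theoretic versions of Deligne's method were developed in \cite{Bo} and \cite{AB}. In a product, the new difficulty is caused by the special fibers of the maps $X\to X_I$. We show by means of the tangency lemma that their vanishing cycles do not contribute in the required range.

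The simple connectedness in iv) is due to Debarre \cite{D}, and we use it. The closest earlier result on the Picard group in the full range is the following one, from \cite{AC}.

\begin{acthm}
If $m=n$, $d\geq m+1$ and $X_1=X_2=\PP^m$, then $\Pic(X)\cong\ZZ^2$ and $\alpha$ is injective.
\end{acthm}

\noindent
Its method, based on the Hodge index theorem, was extended by Perrin \cite{P} to certain homogeneous spaces of Picard number one, again under a positivity assumption on the class of $X$. The Main Theorem needs no such assumption, is integral, and holds in all degrees.

We work over $\CC$, with the classical topology. Manifolds are nonsingular and irreducible, and subvarieties are closed.

\section{Smoothness of the projections}

Let $P=\PP^{n_1}\times\cdots\times\PP^{n_r}$, with all $n_i\geq1$, and write $[r]=\{1,\dots,r\}$. For $I\subseteq[r]$ let $\bar I=[r]\setminus I$ and $n_I=\dim P_I$; the space $P_\varnothing$ is a point. We denote by $p_I$ the projection onto $P_I$, from $P$ or from any $P_J$ with $J\supseteq I$. For $V\subseteq P$ and $y\in P_I$ put
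$$V(y)=\{z\in P_{\bar I}:(y,z)\in V\}.$$
Fix a submanifold $X\subseteq P$ of dimension $d$, and set
$$X_I=p_I(X),\qquad d_I=\dim X_I,\qquad c_I=n_I-d_I,\qquad \delta_I=d_I-c_I=2d_I-n_I,\qquad\delta=\delta_{[r]}.$$

\begin{theorem}[Debarre {\cite[Th\'eor\`eme 2.2 and Corollaire 2.4]{D}}]\label{deb}
Let $G,G'$ be irreducible subvarieties of $P$.
\begin{enumerate}
\item[\rm i)] If $\dim p_I(G)+\dim p_I(G')\geq n_I$ for all $I\neq\varnothing$, then $G\cap G'\neq\varnothing$.
\item[\rm ii)] If $2\dim p_I(G)>n_I$ for all $I\neq\varnothing$, then $G$ is simply connected.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{fibers}
{\rm i)} $\delta_{I\cup J}+\delta_{I\cap J}\leq\delta_I+\delta_J$ for all $I,J$.

{\rm ii)} If $y\in X_I$ is general and $G$ is an irreducible component of $X(y)$, then for every $H\subseteq\bar I$ the variety $p_H(G)$ has dimension $d_{I\cup H}-d_I$, that is, codimension $c_{I\cup H}-c_I$ in $P_H$.
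\end{lemma}

\begin{proof}
Let $X^0\subseteq X$ be the dense open set where every $p_I|X$ has rank $d_I$. For $x\in X^0$ let $N_I\subseteq T_xX$ be the kernel of $dp_I$. Then $N_{I\cup J}=N_I\cap N_J$ and $N_{I\cap J}\supseteq N_I+N_J$, which gives i). For general $y$, the fiber of $X\setminus X^0$ over $y$ has dimension $<d-d_I$, so $\{y\}\times G$ meets $X^0$. At a point of this intersection its tangent space is $N_I$, on which $dp_H$ has rank $d_{I\cup H}-d_I$.
\end{proof}

Let $b$ be a point of an irreducible subvariety $S\subseteq P_I$. We use an affine chart $\CC^{n_I}$ centered at $b$. Recall that the tangent cone $C_bS$ is an algebraic cone of dimension $\dim S$, and consists of all limits $\lim\lambda_\nu(y_\nu-b)$ with $\lambda_\nu\in\CC$, $y_\nu\in S$, $y_\nu\to b$ (see \cite{W}).

\begin{lemma}\label{secant}
Let $V\subseteq P$ be a submanifold. Suppose that $y_\nu,y'_\nu\in P_I$ tend to $b$, that $\lambda_\nu(y_\nu-y'_\nu)\to v$ for some $\lambda_\nu\in\CC$, and that $z_\nu\in V(y_\nu)\cap V(y'_\nu)$ tends to $z$. Then $(v,0)\in T_{(b,z)}V$.
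\end{lemma}

\begin{proof}
If $g$ is holomorphic near $(b,z)$ and vanishes on $V$, then
$0=\lambda_\nu\bigl(g(y_\nu,z_\nu)-g(y'_\nu,z_\nu)\bigr)\to dg_{(b,z)}(v,0)$.
\end{proof}

The next lemma says that a tangency locus in a special fiber misses the general fiber.

\begin{lemma}\label{tangency}
Let $V\subseteq P$ be a submanifold, $S=p_I(V)$ and $b\in S$. Let $f$ be a regular function near $b$ in $P_I$ such that $df_b$ is not identically zero on $C_bS$, and put
$$Z=\{z\in V(b):(b,z)\text{ is a critical point of }(f\circ p_I)|V\}.$$
Then $\{y\in S:V(y)\cap Z=\varnothing\}$ is a nonempty Zariski open subset of $S$.
\end{lemma}

\begin{proof}
The complement of this set is $p_I(V\cap(P_I\times Z))$, which is Zariski closed. Suppose it is all of $S$. Choose $v=\lim\lambda_\nu(y_\nu-b)\in C_bS$ with $df_b(v)\neq0$, and choose $z_\nu\in V(y_\nu)\cap Z$. Since $Z$ is compact we may assume $z_\nu\to z\in Z$. By Lemma \ref{secant} with $y'_\nu=b$, the vector $(v,0)$ is tangent to $V$ at $(b,z)$. As $z\in Z$, this forces $df_b(v)=0$, a contradiction.
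\end{proof}

Call $I\subseteq[r]$ \emph{special} if $\delta_I\leq\delta_J$ for all $J\supseteq I$.

\begin{theorem}\label{smooth}
If $I$ is special then $X_I$ is nonsingular. An intersection of special sets is special.
\end{theorem}

\begin{proof}
Let $I$ be special. Let $y,y'\in X_I$ be general, and let $G$, $G'$ be components of $X(y)$, $X(y')$. By Lemma \ref{fibers},
$$\dim p_H(G)+\dim p_H(G')-n_H=\delta_{I\cup H}-\delta_I\geq0\qquad(H\subseteq\bar I),$$
so $G\cap G'\neq\varnothing$ by Theorem \ref{deb}. The condition $X(y)\cap X(y')\neq\varnothing$ is closed, hence it holds for \emph{all} $y,y'\in X_I$.

Fix $b\in X_I$ and a linear map $\rho\colon\CC^{n_I}\to\CC^{d_I}$ with $\ker\rho\cap C_bX_I=\{0\}$. We claim that $\rho$ is injective on a neighbourhood of $b$ in $X_I$. If not, there are points $y_\nu\neq y'_\nu$ of $X_I$ tending to $b$ with $\rho(y_\nu)=\rho(y'_\nu)$. Choose $z_\nu\in X(y_\nu)\cap X(y'_\nu)$. After passing to a subsequence, $z_\nu\to z$ and $(y_\nu-y'_\nu)/|y_\nu-y'_\nu|$ tends to a nonzero vector $v\in\ker\rho$. By Lemma \ref{secant}, $(v,0)\in T_{(b,z)}X$. Since $X$ is nonsingular, $(v,0)$ is the velocity of a holomorphic arc in $X$. Projecting this arc we get $v\in C_bX_I$, a contradiction.

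Near $b$, therefore, $\rho$ makes the reduced pure-dimensional space $X_I$ a one-sheeted finite covering of an open subset of $\CC^{d_I}$. Its inverse is holomorphic by Riemann's extension theorem, so $X_I$ is nonsingular at $b$.

Finally, if $I$ is special, Lemma \ref{fibers} gives $\delta_{J\cap I}\leq\delta_J+\delta_I-\delta_{J\cup I}\leq\delta_J$ for every $J$. If $I'$ is also special and $J\supseteq I\cap I'$, then $\delta_{I\cap I'}=\delta_{J\cap I\cap I'}\leq\delta_{J\cap I}\leq\delta_J$.
\end{proof}

For $r=2$, the conditions $2(d-d_1)\geq n$ and $2(d-d_2)\geq m$ in \eqref{Y} read $\delta_1\leq\delta$ and $\delta_2\leq\delta$. Hence Theorem \ref{smooth} proves part i) of the Main Theorem.

\section{A general vanishing result in $\PP^{n_1}\times\cdots\times\PP^{n_r}$}

Fix an arbitrary field $k$. A \emph{complex} on a variety is an object of the bounded derived category of sheaves of $k$-vector spaces with algebraically constructible cohomology, and $H^j$ denotes hypercohomology. For $Z$ locally closed, $k_Z$ is the constant sheaf on $Z$ extended by zero. Let $\pH^a$ be perverse cohomology for the middle perversity, and put
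$$\dep\cF=\min\{a:\pH^a(\cF)\neq0\},\qquad \dep0=+\infty.$$
On a point, $\dep\cF$ is the lowest degree in which $\cF$ has cohomology. We use the following standard facts (see \cite[\S\S4.1, 4.2]{BBD} and \cite[Chapters 4, 5]{Di}).

\begin{enumerate}
\item[(P1)] The condition $\dep\geq a$ is stable under extensions, and $\dep\cF[-1]=\dep\cF+1$. Direct image by a closed immersion preserves $\dep$. If $\cF$ has locally constant cohomology sheaves on a manifold of dimension $e$, then $\pH^a(\cF)=\mathcal H^{a-e}(\cF)[e]$.
\item[(P2)] $\dep(\cF\boxtimes\cG)\geq\dep\cF+\dep\cG$. If $g$ is smooth of relative dimension $e$, then $\dep g^*\cF\geq\dep\cF+e$.
\item[(P3)] If the fibers of $g$ have dimension $\leq e$, then $\dep Rg_*\cF\geq\dep\cF-e$. If $g$ is affine, then $\dep Rg_!\cF\geq\dep\cF$ (Artin's theorem).
\item[(P4)] For a closed immersion $\iota$ one has $\dep\iota^!\cF\geq\dep\cF$. If $\iota$ is locally defined by $e$ equations, then $\dep\iota^*\cF\geq\dep\cF-e$.
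\item[(P5)] The vanishing cycle functor $\Phi_f=\phi_f[-1]$ of a regular function $f$ commutes with $\pH^a$ and with proper direct images. If $\mathcal L\neq0$ is a local system on a submanifold $V$, then $\Phi_f\mathcal L$ is supported on the critical locus of $f|V$, and is nonzero at a nondegenerate critical point of $f|V$ lying in $f^{-1}(0)$. (This includes the case where $V$ is a point.)
\end{enumerate}

We begin by showing that the lowest cohomology of a complex is detected on any sufficiently large subvariety.

\begin{lemma}\label{detect}
Let $G\subseteq P$ be an irreducible subvariety, and let $\gamma_I$ be the codimension of $p_I(G)$ in $P_I$. Let $\cF$ be a complex on $P$ and $j$ an integer such that $H^i(P,\cF)=0$ for $i<j$ and
$$\dep Rp_{I*}\cF\geq j+\gamma_I\quad\text{for all }I\neq\varnothing.$$
Then the restriction $H^j(P,\cF)\to H^j(G,\cF|G)$ is injective.
\end{lemma}

\begin{proof}
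The case $r=0$, which we allow, is trivial. Let $G^0\subseteq G$ be a smooth dense Zariski open subset on which every $p_I$ has constant rank. Let $u\colon G^0\to P$ be the inclusion, and put $\cG=Ru_*k_{G^0}$. By (P3),
\begin{equation}\label{depG}
\dep Rp_{I*}\cG\geq\dim p_I(G)=n_I-\gamma_I.
\end{equation}
The natural map $k_P\to\cG$ factors through $k_G$. So it is enough to prove that $H^j(P,\cF)\to H^j(P,\cF\otimes\cG)$ is injective.

Let $Q_i=\PP^{2n_i+1}$, with coordinates $[x,x']$, where $x,x'\in\CC^{n_i+1}$. In $Q_i$ consider
$$U_i=\{x\neq0,\ x'\neq0\},\qquad L_i=\{x=x'\}\subset U_i,\qquad\Omega_i=Q_i\setminus L_i.$$
A subscript $I$ denotes the product over $i\in I$, and is omitted for $I=[r]$. The maps $[x,x']\mapsto([x],[x'])$ define a principal $(\CC^*)^{|I|}$-bundle $\tau_I\colon U_I\to P_I\times P_I$, and $\tau$ maps $L$ isomorphically onto the diagonal. Let $w_I\colon U_I\to Q_I$ be the inclusion, and put
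$$\cC=Rw_*\tau^*(\cF\boxtimes\cG).$$

For any principal bundle $\sigma$ under a torus and any complex $\cB$ on its base, one has $R\sigma_*\sigma^*\cB=\cB\otimes R\sigma_*k$, and the sheaves $R^i\sigma_*k$ are constant. Consequently:
\begin{equation}\label{torus}
\text{the cone of }\cB\to R\sigma_*\sigma^*\cB\text{ is an iterated extension of complexes }\cB[-i],\ i\geq1.
\end{equation}
Since $H^*(P,\cG)=H^*(G^0,k)$, the K\"unneth formula shows that $H^i(P\times P,\cF\boxtimes\cG)$ is zero for $i<j$ and equals $H^j(P,\cF)$ for $i=j$. By \eqref{torus} we get $H^j(P,\cF)\cong H^j(Q,\cC)$. Under this isomorphism our map becomes the restriction $H^j(Q,\cC)\to H^j(L,\cC|L)$. It therefore suffices to show that $H^j_c(Q\setminus L,\cC)=0$.

Let $q_I\colon Q\to Q_I$ be the projection. The open sets $q_i^{-1}(\Omega_i)$ cover $Q\setminus L$, and their intersections are the sets $q_I^{-1}(\Omega_I)$. By the Mayer--Vietoris spectral sequence with compact supports, it suffices to show that
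\begin{equation}\label{MV}
H_c^{j+|I|-1}(\Omega_I,Rq_{I*}\cC)=0\quad\text{for all }I\neq\varnothing.
\end{equation}
The map $q_I\circ w$ is the composite
$$U_I\times U_{\bar I}\longrightarrow U_I\times P_{\bar I}\times P_{\bar I}\longrightarrow U_I\longrightarrow Q_I$$
of a torus bundle, a proper projection and $w_I$. By \eqref{torus}, proper base change and the K\"unneth formula, $Rq_{I*}\cC$ is an iterated extension of complexes
$$Rw_{I*}\tau_I^*\bigl(Rp_{I*}\cF\boxtimes Rp_{I*}\cG\bigr)[-i],\qquad i\geq0.$$
Now (P1)--(P3), the hypothesis and \eqref{depG} give $\dep Rq_{I*}\cC\geq j+n_I+|I|$. The maps $[x,x']\mapsto[x-x']$ define an affine morphism from $\Omega_I$ to the complete variety $P_I$, of dimension $n_I$. Applying both parts of (P3), we find $H^i_c(\Omega_I,Rq_{I*}\cC)=0$ for $i<j+|I|$. This proves \eqref{MV}.
\end{proof}

We return to the submanifold $X$. Fix subsets $I_1,\dots,I_s$ of $[r]$, with $s\geq1$. For $A\subseteq[s]$ put
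\begin{equation}\label{WA}
I_A=\bigcap_{a\in A}I_a\quad(I_\varnothing=[r]),\qquad W_A=X_{I_A}\times P_{\overline{I_A}}\subseteq P.
\end{equation}
Then $W_\varnothing=X$, and $W_A\subseteq W_{A'}$ for $A\subseteq A'$. Alternating sums of restriction maps define a complex
$$\cK\colon\quad k_{W_{[s]}}\to\cdots\to\bigoplus_{|A|=2}k_{W_A}\to\bigoplus_{|A|=1}k_{W_A}\to k_X,$$
in which $k_{W_A}$ is placed in degree $-|A|$. If $s=1$, then $H^j(P,\cK)=H^{j+1}(W_{\{1\}},X;k)$.

Call $J\subseteq[r]$ \emph{essential} if $p_J(W_{\{a\}})\neq X_J$ for every $a\in[s]$. A subset of one of the $I_a$, in particular the empty set, is not essential.

\begin{theorem}\label{general}
Assume that all the $W_A$ are nonsingular. Let $l$ be an integer with $l\leq\delta_J$ for every essential $J$. Then for every $J\subseteq[r]$
$$\dep Rp_{J*}\cK\geq l+c_J,$$
and the inequality is strict if $J$ is not essential. In particular $H^j(P,\cK)=0$ for $j\leq l$.
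\end{theorem}

Before the proof we cut $\cK$ into pieces. Fix $J$, and put
$$S_A=p_J(W_A)=X_{J\cap I_A}\times P_{J\setminus I_A}.$$
These irreducible varieties increase with $A$, and $S_\varnothing=X_J$. Filter $\cK$ by the subcomplexes formed by the summands with $\dim S_A\leq e$, for $e\in\ZZ$. Two nested irreducible varieties of the same dimension are equal. Hence the associated graded complex is a direct sum of complexes $\cK(J,S)$, where $S$ runs through the distinct varieties $S_A$ and $\cK(J,S)$ consists of the summands $k_{W_A}$ with $S_A=S$. If $J'\supseteq J$, then $p_{J'}(W_A)$ determines $p_J(W_A)$. So in the same way $\cK(J,S)$ is an iterated extension of complexes $\cK(J',S')$.

Replacing each $k_{W_A}$ in $\cK(J,S)$ by $k$ gives a complex of vector spaces $\Lambda(J,S)$. The restriction of $\cK(J,S)$ to $X$ is the constant complex $\Lambda(J,S)$. These complexes are analogous to the graded pieces of Taylor's complex of a monomial ideal.

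\begin{lemma}\label{comb}
$H^i(\Lambda(J,S))=0$ for $i<d_J-\dim S$. If $J$ is not essential, $\Lambda(J,S)$ is acyclic.
\end{lemma}

\begin{proof}
The family $(S_A)$ has the following property:
\begin{equation}\label{star}
\text{if }S_{A\cup\{a\}}=S_A\text{ and }A'\supseteq A,\text{ then }S_{A'\cup\{a\}}=S_{A'}.
\end{equation}
Indeed, projecting to $P_{J\cap I_{A'}}$ and taking the inverse image in $P_J$ turns $S_A$ into $S_{A'}$, and $S_{A\cup\{a\}}$ into $S_{A'\cup\{a\}}$.

Consider more generally any increasing family $(S_A)_{A\subseteq[s]}$ of irreducible subvarieties of $P_J$ satisfying \eqref{star}, with $s\geq0$. For an irreducible subvariety $S$, form as above the complex $\Lambda$ with basis $\{A:S_A=S\}$. If $S_{\{a\}}=S_\varnothing$ for some $a$, then $S_{A\cup\{a\}}=S_A$ for all $A$. In that case $\Lambda$ is the cone of an isomorphism, and is acyclic. This gives the second assertion.

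We show by induction on $s$ that $H^i(\Lambda)=0$ for $i<\dim S_\varnothing-\dim S$. This is clear for $s=0$. For $s\geq1$ we may assume $\dim S_{\{s\}}\geq\dim S_\varnothing+1$, by the previous paragraph. There is an exact sequence $0\to\Lambda'\to\Lambda\to\Lambda''[1]\to0$, where $\Lambda'$ and $\Lambda''$ belong to the families $(S_A)_{A\subseteq[s-1]}$ and $(S_{A\cup\{s\}})_{A\subseteq[s-1]}$. By induction $H^i(\Lambda')=0$ and $H^{i+1}(\Lambda'')=0$ in the required range.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By (P1) it is enough to prove the stated inequalities with $\cK(J,S)$ in place of $\cK$. We do this by descending induction on $J$. Put $\cE=\cK(J,S)$ and $\cD=Rp_{J*}\cE$, so that $\cD$ is supported on $S$. The induction hypothesis and (P1) give
\begin{equation}\label{ind}
\dep Rp_{J\cup H*}\cE\geq l+c_{J\cup H}\quad\text{for }\varnothing\neq H\subseteq\bar J.
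\end{equation}
(For $J=[r]$ this condition is empty.) Suppose that the assertion fails for $(J,S)$. Then $\mu=\dep\cD$ satisfies
\begin{equation}\label{fail}
\mu\leq l+c_J,\quad\text{and}\quad\mu<l+c_J\ \text{ if $J$ is essential.}
\end{equation}
Let $\cM=\pH^\mu(\cD)\neq0$, and put $\gamma_H=c_{J\cup H}-c_J$. From \eqref{ind} and \eqref{fail} we get
\begin{equation}\label{ind2}
\dep Rp_{J\cup H*}\cE\geq\mu+\gamma_H\quad\text{for }\varnothing\neq H\subseteq\bar J.
\end{equation}
By Lemma \ref{fibers}, if $y\in X_J$ is general and $G\subseteq P_{\bar J}$ is a component of $X(y)$, then $p_H(G)$ has codimension $\gamma_H$.

In the rest of the proof, $A$ runs through the sets with $S_A=S$. The following observation will be used twice.

\smallskip\noindent
$(*)$ The family $W_A\to S$ is the pull-back, under the projection $S\to X_{J\cap I_A}$, of the family $X_{I_A}\times P_{\overline{J\cup I_A}}\to X_{J\cap I_A}$ of subvarieties of $P_{\bar J}$. The subvariety $X_J\subseteq S$ maps onto $X_{J\cap I_A}$.

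\medskip\noindent
\emph{Case 1: $\Supp\cM=S$.} Let $e=\dim S$. By $(*)$ and generic smoothness, there is a smooth Zariski open set $S^0\subseteq S$, meeting $X_J$, over which all the maps $W_A\to S$ are smooth. These maps are proper, so $\cD$ has locally constant cohomology sheaves on the connected manifold $S^0$.

Choose a general $y\in X_J\cap S^0$ and a component $G$ of $X(y)$. Let $\cF$ be the restriction of $\cE$ to $\{y\}\times P_{\bar J}$. Since $\cM|S^0\neq0$, (P1) and proper base change show that the lowest nonzero group $H^j(P_{\bar J},\cF)$ occurs for $j=\mu-e$.

The complex $Rp_{J\cup H*}\cE$ is supported on $S\times P_H$, in which $\{y\}\times P_H$ is locally defined by $e$ equations. By (P4) and \eqref{ind2}, $\dep Rp_{H*}\cF\geq j+\gamma_H$ for $H\neq\varnothing$. Lemma \ref{detect}, applied in $P_{\bar J}$, now gives $H^j(G,\cF|G)\neq0$.

But $\cF|G$ is the constant complex $\Lambda(J,S)$. So $\Lambda(J,S)$ has nonzero cohomology in some degree $\leq j$. By Lemma \ref{comb}, $J$ is essential and $\mu-e\geq d_J-e$. Thus $\mu\geq d_J=\delta_J+c_J\geq l+c_J$, contradicting \eqref{fail}.

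\medskip\noindent
\emph{Case 2: $\Supp\cM\neq S$.} Let $b$ be a general point of an irreducible component $\Sigma$ of $\Supp\cM$. Near $b$, the variety $\Sigma$ is smooth and $\cM$ is a shifted nonzero local system on $\Sigma$. Choose an affine chart of $P_J$ centered at $b$, and restrict all complexes over this chart. Since $\dim C_bS=\dim S>\dim\Sigma$, some linear form vanishes on $T_b\Sigma$ but not on $C_bS$. Adding a general quadratic form, we get a function $f$ with $f(b)=0$ such that $f|\Sigma$ has a nondegenerate critical point at $b$, while $df_b$ is not identically zero on $C_bS$.

We write $f$ also for its pull-backs, and $\iota$ for the inclusion of the fiber over $b$ into $\{f=0\}$ in any of the spaces $P_{J\cup H}$. Consider the complex
$$\cF=\iota^!\Phi_f\cE\quad\text{on }\{b\}\times P_{\bar J}=P_{\bar J}.$$
By base change and (P5),
\begin{equation}\label{bc}
Rp_{H*}\cF\cong\iota^!\Phi_f\,Rp_{J\cup H*}\cE\qquad(H\subseteq\bar J).
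\end{equation}
The functor $\iota^!\Phi_f$ does not decrease $\dep$, by (P4) and (P5). So \eqref{ind2} gives $\dep Rp_{H*}\cF\geq\mu+\gamma_H$ for $H\neq\varnothing$. For $H=\varnothing$, apply this functor to the triangle $\cM[-\mu]\to\cD\to\cD'$, where $\dep\cD'>\mu$. By \eqref{bc} we obtain $H^i(P_{\bar J},\cF)=0$ for $i<\mu$, and
$$H^\mu(P_{\bar J},\cF)=H^0(\iota^!\Phi_f\cM).$$
By (P5), near $b$ the perverse sheaf $\Phi_f\cM$ is nonzero and supported at $b$. Hence this group is nonzero. Lemma \ref{detect} then shows that $\cF|G\neq0$ whenever $G$ is a component of $X(y)$ and $y\in X_J$ is general.

On the other hand, let $Z_A\subseteq W_A(b)$ be the set of $z$ such that $(b,z)$ is a critical point of $f|W_A$. As the $W_A$ are nonsingular, (P5) shows that $\cF$ is supported on $\bigcup_AZ_A$. By Lemma \ref{tangency}, the set of $y\in S$ with $W_A(y)\cap Z_A=\varnothing$ is Zariski open and nonempty. By $(*)$ it is a union of fibers of $S\to X_{J\cap I_A}$, and therefore meets $X_J$. Since $X(y)\subseteq W_A(y)$, for general $y\in X_J$ the fiber $X(y)$ misses every $Z_A$. Thus $\cF|G=0$, a contradiction.
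\end{proof}

\section{Homotopy groups and Picard groups}

We shall use repeatedly that if a pair of projective varieties has vanishing cohomology in degrees $\leq q$ over every field, then its integral homology vanishes in degrees $\leq q$. If moreover both varieties are simply connected, the relative homotopy groups vanish in the same range, by the relative Hurewicz theorem.

\begin{theorem}\label{numerical}
Let $X$ be a submanifold of $P=\PP^{n_1}\times\cdots\times\PP^{n_r}$. Let $l$ be an integer such that $2\dim X_I-n_I\geq l$ for every $I$ with $X_I\neq P_I$. Then $\pi_j(P,X)=0$ for $j\leq l+1$.
\end{theorem}

\begin{proof}
This is clear for $l\leq0$, since $X$ is connected and $P$ is simply connected. If $l\geq1$, then $\delta_I\geq1$ for all $I\neq\varnothing$, so $X$ is simply connected by Theorem \ref{deb}. Apply Theorem \ref{general} with $s=1$ and $I_1=\varnothing$. Then $W_{\{1\}}=P$, and $J$ is essential exactly when $X_J\neq P_J$. We get $H^j(P,X;k)=0$ for $j\leq l+1$ and every field $k$.
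\end{proof}

\begin{theorem}\label{resolution}
Let $X$ be an arbitrary submanifold of $P$, and let $1\leq l\leq2\dim X-\dim P$. Let $I_1,\dots,I_s$ be the maximal sets among those $I$ with $2\dim X_I-n_I<l$; they are proper subsets of $[r]$. Then the varieties $W_A$ of \eqref{WA} are nonsingular, and for every $j\leq l$ the sequence
$$0\to H^j(W_{[s]},\QQ)\to\cdots\to\bigoplus_{|A|=2}H^j(W_A,\QQ)\to\bigoplus_{|A|=1}H^j(W_A,\QQ)\to H^j(X,\QQ)\to0$$
is exact.
\end{theorem}

\begin{proof}
We have $s\geq1$ because $\delta_\varnothing=0<l$. By maximality the $I_a$ are special, so all $W_A$ are nonsingular by Theorem \ref{smooth}. An essential set $J$ lies in no $I_a$, hence $\delta_J\geq l$. By Theorem \ref{general} with $k=\mathbb R$, we have $H^i(P,\cK)=0$ for $i\leq l$.

These groups are computed by the double complex of real differential forms on the $W_A$. For a compact K\"ahler manifold, the inclusion of $(\ker d^c,d)$ into the de Rham complex and its projection onto the $d^c$-cohomology, with zero differential, are quasi-isomorphisms \cite[\S6]{DGMS}. They are functorial for holomorphic maps. Hence the homology of the displayed sequence at the term $|A|=q$, tensored with $\mathbb R$, is a direct summand of $H^{j-q}(P,\cK)=0$.
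\end{proof}

The passage from topology to Picard groups is standard.

\begin{lemma}\label{pic}
Let $X\subseteq W$ be projective manifolds with $\pi_j(W,X)=0$ for $j\leq2$. Then $\Pic(W)\to\Pic(X)$ is injective with torsion-free cokernel. If also $\pi_3(W,X)=0$, it is bijective.
\end{lemma}

\begin{proof}
We have $H^j(W,X;\ZZ)=0$ for $j\leq2$, and $H^3(W,X;\ZZ)$ is torsion-free (zero in the second case). So restriction is bijective on $H^1(\,\cdot\,,\ZZ)$, hence on $\Pic^0$. It is injective on $H^2(\,\cdot\,,\ZZ)$, with cokernel contained in $H^3(W,X;\ZZ)$. By injectivity, a class in $H^2(W,\ZZ)$ whose restriction has type $(1,1)$ has itself type $(1,1)$, and so lies in $\NS(W)$. Thus $\NS(W)\to\NS(X)$ is injective, and its cokernel embeds in $H^3(W,X;\ZZ)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Now $r=2$ and $\delta=2d-m-n$. Recall that $Y_i=X_i$ if $\delta_i\leq\delta$, and that $Y_i$ is the whole projective space otherwise. Part i) was proved in section 1. Part iv) follows from Theorem \ref{numerical}, with $l=1$ and $l=2$, and Lemma \ref{pic}.

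To prove ii), put $W=Y_1\times Y_2$. We may assume that $\delta\geq0$ and $X\neq W$. If $\delta_1>\delta$ and $\delta_2>\delta$, then $W=P$ and Theorem \ref{numerical} applies with $l=\delta$. Up to symmetry, three cases remain.

\medskip\noindent
\emph{Case 1: $\delta_1\leq\delta$ and $\delta_2\leq\delta$.} Here $X\subsetneq W=X_1\times X_2$, so $\delta\leq\delta_1+\delta_2-2$. It follows that $\delta_1$, $\delta_2$ and $\delta$ are all $\geq2$. By Theorem \ref{deb}, $X$ and $W$ are simply connected. Take $s=2$, $I_1=\{1\}$, $I_2=\{2\}$, and let $\cK_X$, $\cK_W$ be the complexes attached to the submanifolds $X$ and $W$. They have the same terms in negative degrees, so there is an exact sequence
$$0\to k_{W\setminus X}\to\cK_W\to\cK_X\to0.$$
Only $\{1,2\}$ can be essential. By Theorem \ref{general}, $H^j(P,\cK_X)=0$ for $j\leq\delta$, and $H^j(P,\cK_W)=0$ for $j\leq\delta_1+\delta_2$. Hence $H^j(W,X;k)=0$ for $j\leq\delta+1$, and ii) follows.

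\medskip\noindent
\emph{Case 2: $1\leq\delta_1\leq\delta<\delta_2$.} Here $W=X_1\times\PP^n$, and again $X$ and $W$ are simply connected. Take $s=1$, $I_1=\{1\}$ and $l=\delta$; only $\{2\}$ and $\{1,2\}$ can be essential. Theorem \ref{general} gives $H^j(W,X;k)=0$ for $j\leq\delta+1$, and ii) follows.

\medskip\noindent
\emph{Case 3: $\delta_1\leq0\leq\delta<\delta_2$.} Again $W=X_1\times\PP^n$, but the manifold $X_1$ need not be simply connected. Let $O\subseteq X_1$ be a nonempty Zariski open set over which $X\to X_1$ is smooth, and let $X_O\subseteq X$ be its inverse image. The fibers over $O$ are smooth of pure dimension $g=d-d_1$, and $2g-n=\delta-\delta_1\geq\delta\geq0$. They are connected, since two components would meet in $\PP^n$. So $\pi_1(X)\to\pi_1(X_1)=\pi_1(W)$ is onto, which settles the case $\delta=0$.

Assume $\delta\geq1$. We first show that $\pi_1(X)\cong\pi_1(X_1)$. The fibers over $O$ are now simply connected, so $\pi_1(X_O)\cong\pi_1(O)$. The kernel of $\pi_1(O)\to\pi_1(X_1)$ is normally generated by meridians of the divisorial components $D$ of $X_1\setminus O$. Since $\pi_1(X_O)\to\pi_1(X)$ is onto, it suffices to lift a meridian of each $D$ to a loop in $X_O$ that is contractible in $X$.

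Let $b\in D$ be general, let $f$ restrict to a reduced local equation of $D$ in $X_1$ at $b$, and define $Z\subseteq X(b)$ as in Lemma \ref{tangency}. A general fiber $X(y)$ misses $Z$, but it meets $X(b)$ because $2g\geq n$. So there is a point of $X$ over $b$ at which $(f\circ p_1)|X$ has nonzero differential. Take a small disc in $X$ through this point on which $f\circ p_1$ is a coordinate. Its boundary is the required loop.

Next apply Theorem \ref{general} with the data of Case 2 and the non-essential set $J=\{1\}$. It gives $\dep Rp_{1*}\cK>\delta+c_1$. This complex is supported on the manifold $X_1$, so by (P4) its stalks have no cohomology in degrees $\leq\delta+c_1-d_1=\delta-\delta_1$. As $\delta_1\leq0$ and $k$ is arbitrary, we obtain
$$H_j(\PP^n,X(y);\ZZ)=0\quad\text{for all }y\in X_1\text{ and }j\leq\delta+1.$$
Let $\widetilde X_1$ be the universal cover of $X_1$, and let $\widetilde X$ be the inverse image of $X$ in $\widetilde W=\widetilde X_1\times\PP^n$. Both $\widetilde X$ and $\widetilde W$ are simply connected. The Leray spectral sequence of the proper map $\widetilde W\to\widetilde X_1$ gives $H^j(\widetilde W,\widetilde X;\QQ/\ZZ)=0$ for $j\leq\delta+1$. This group is $\operatorname{Hom}(H_j(\widetilde W,\widetilde X;\ZZ),\QQ/\ZZ)$, so the integral homology vanishes in the same range. The Hurewicz theorem completes the proof of ii).

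\medskip
Finally, if $\delta\geq1$ then $\delta_1+\delta_2\geq\delta\geq1$. So $\delta_i\geq1$ for some $i$, and the corresponding $Y_i$ is simply connected. Hence $\Pic(Y_1\times Y_2)=\Pic(Y_1)\times\Pic(Y_2)$, and iii) follows from ii) and Lemma \ref{pic}.
\end{proof}

\begin{corollary}\label{BRcor}
Let $X\subseteq\PP^m\times\PP^n$ $(m,n\geq2)$ be a submanifold of dimension $d\geq\frac{m+n+t}{2}$, where $t=\max\{d_1,d_2\}$. If $X\neq X_1\times X_2$, then $X$ is simply connected and $\alpha$ is bijective.
\end{corollary}

\begin{proof}
We have $d\leq d_1+d_2-1\leq2t-1$. Thus $4t-2\geq m+n+t\geq4+t$, and so $\delta\geq t\geq2$. Also $\delta_1+\delta_2\geq\delta+2\geq t+2$, while $\delta_i\leq d_i\leq t$. Hence $\delta_1,\delta_2\geq2$, and part iv) of the Main Theorem applies.
\end{proof}

\begin{remarks}
i) For any $X$, the inequality $2d\geq m+n+t+\varepsilon$ gives $\delta_1+\delta_2\geq t+\varepsilon$, hence $\delta_1,\delta_2\geq\varepsilon$. Taking $\varepsilon=1,2$ recovers parts i) and ii) of the Main Theorem of \cite{BR}. By Corollary \ref{BRcor}, the statements of \cite{BR} on decomposable normal bundles carry additional information only when $X$ is a product.

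ii) Let $r$ be arbitrary and $2\dim X\geq\dim P+2$. Theorem \ref{resolution} with $l=2$, together with the semisimplicity of polarizable Hodge structures, shows that $\bigoplus_a\Pic(W_{\{a\}})\to\Pic(X)$ has finite cokernel. We have proved the exact sequence of Theorem \ref{resolution} only with rational coefficients; over an arbitrary field we have only the vanishing given by Theorem \ref{general}.

iii) The full range is not available in every rational homogeneous space, even for submanifolds whose class is a multiple of a power of the hyperplane class. The spinor tenfold $X\subset\PP^{15}$ lies on a smooth quadric $Q$ of dimension $14$. Here $2\dim X-\dim Q=6$, but $b_6(X)=2$ and $b_6(Q)=1$.
\end{remarks}

\begin{thebibliography}{DGMS}
\bibitem[AB]{AB} S. I. Arkhipov and M. V. Bondarko, \emph{Some \'etale Lefschetz and Barth-type theorems in arbitrary characteristic}, arXiv:2507.06816.
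\bibitem[AC]{AC} E. Arrondo and J. Caravantes, \emph{On the Picard group of low-codimension subvarieties}, Indiana Univ. Math. J. 58 (2009), 1023--1050.
\bibitem[BR]{BR} L. B\u adescu and F. Repetto, \emph{A Barth-Lefschetz theorem for submanifolds of a product of projective spaces}, arXiv:math/0701376.
\bibitem[Ba]{Ba} W. Barth, \emph{Transplanting cohomology classes in complex-projective space}, Amer. J. Math. 92 (1970), 951--967.
\bibitem[BL]{BL} W. Barth and M. E. Larsen, \emph{On the homotopy groups of complex projective algebraic manifolds}, Math. Scand. 30 (1972), 88--94.
\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[Bo]{Bo} M. V. Bondarko, \emph{A `fat hyperplane section' weak Lefschetz (in arbitrary characteristic), and Barth-type theorems}, arXiv:1203.2595.
\bibitem[D]{D} O. Debarre, \emph{Th\'eor\`emes de connexit\'e pour les produits d'espaces projectifs et les grassmanniennes}, Amer. J. Math. 118 (1996), 1347--1367.
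\bibitem[DGMS]{DGMS} P. Deligne, P. Griffiths, J. Morgan and D. Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. 29 (1975), 245--274.
\bibitem[Di]{Di} A. Dimca, \emph{Sheaves in Topology}, Universitext, Springer, 2004.
\bibitem[FH]{FH} W. Fulton and J. Hansen, \emph{A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings}, Ann. of Math. 110 (1979), 159--166.
\bibitem[FL]{FL} W. Fulton and R. Lazarsfeld, \emph{Connectivity and its applications in algebraic geometry}, Lecture Notes in Math. 862, Springer, 1981, 26--92.
\bibitem[L]{L} M. E. Larsen, \emph{On the topology of complex projective manifolds}, Invent. Math. 19 (1973), 251--260.
\bibitem[P]{P} N. Perrin, \emph{Small codimension subvarieties in homogeneous spaces}, arXiv:1005.0468.
\bibitem[S]{S} A. J. Sommese, \emph{Complex subspaces of homogeneous complex manifolds II. Homotopy results}, Nagoya Math. J. 86 (1982), 101--129.
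\bibitem[W]{W} H. Whitney, \emph{Tangents to an analytic variety}, Ann. of Math. 81 (1965), 496--549.
\bibitem[Z]{Z} F. L. Zak, \emph{Tangents and Secants of Algebraic Varieties}, Transl. Math. Monographs 127, Amer. Math. Soc., 1993.
\end{thebibliography}

\end{document}
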